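\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\Oo{{\mathcal O}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Tt{{\mathcal T}}
\newcommand\p{\partial}
\newcommand\pb{\bar\partial}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\dv{\operatorname{div}}

\begin{document}

\title[Einstein-Weyl structures in a conformal class]{Uniqueness of Einstein-Weyl structures\\ in a conformal class in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine to what extent a three-dimensional Einstein-Weyl structure of Riemannian signature is fixed by its conformal class. A class that is not conformally flat carries at most two Einstein-Weyl connections. Locally, the classes carrying two are those of the Berger spheres, those of Tod's toric metrics, and a family governed by the $A_2$ Toda system. This family depends on an arbitrary holomorphic plane curve, and its two connections are exchanged by projective duality. Up to this duality, the local equivalence problem for non-Einstein structures coincides with the one for their conformal classes.
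\end{abstract}

\maketitle

\section*{Introduction}

A Weyl connection on a conformal manifold $(M,[g])$ is a torsion-free connection $D$ such that
\[
Dg=-2\alpha\otimes g
\]
for a one-form $\alpha$. It is called Einstein-Weyl if the symmetric part of its Ricci tensor is a multiple of $g$. In dimension three this equation is integrable, and its general solution depends on four functions of two variables \cite{Ca,H,DFK}.

Kruglikov and Schneider \cite{KS} studied the local equivalence problem for generic pairs $([g],D)$ by means of differential invariants. Their invariants use both members of the pair, and one may ask whether the second member carries any information beyond the first. The question matters for dispersionless integrable systems, where the symbol of the equation supplies only $[g]$, and $D$ has to be recovered from it \cite{BFKN}. The corresponding question for Einstein metrics goes back to Brinkmann \cite{B}.

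The closest earlier work is that of Eastwood and Tod \cite{ET1,ET2}. They regarded the Einstein-Weyl equation as an overdetermined system for $\alpha$ on a fixed conformal background, prolonged it to a closed system, treated the flat background, and found backgrounds with no solution. Several solutions occur on the flat background. They also occur in the situation studied by Tod and Gauduchon \cite{T,G}, where $\alpha$ is a Killing form and can be replaced by $-\alpha$. The summary in \cite[Section 1]{BFKN} accordingly mentions multiple solutions for flat metrics and for some metrics with several Killing vectors. To our knowledge, it was not known whether there are other examples, or even whether a non-flat class has only finitely many solutions.

We settle these questions in Riemannian signature. A non-flat conformal class has at most two Einstein-Weyl connections, and we list all the classes that have two. Besides the known ones, the list contains an infinite-dimensional family whose general member has no symmetries. Its complexification is the space of conics tangent to two given plane curves. The conics through a point give the totally geodesic null surfaces of one connection, and the conics tangent to a line give those of the other. We do not treat Lorentzian signature, nor the problem of deciding whether a given class has a solution at all.

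Section \ref{S1} states the results and derives the equations for a pair of connections. The difference of the connections defines a shear-free congruence. In Section \ref{S2} this congruence is geodesic, and the equations reduce to the Toda system. Section \ref{S3} deals with the non-geodesic case, which is the main difficulty. There we use the Lax pairs of both connections to prove that the metric is algebraic along a family of null geodesics, and then examine its poles. Section \ref{S4} excludes a third connection and returns to the equivalence problem. Appendix \ref{App} contains a continuation theorem for linear systems that is needed in Section \ref{S3}.

\section{Pairs of Einstein-Weyl structures}\label{S1}

\subsection{Setup of the problem}\label{S1.1}

Throughout, $M$ is a connected three-manifold and $[g]$ is positive definite. We write $D=\nabla+\alpha$, where $\nabla$ is the Levi-Civita connection of $g$ and
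\[
D_XY=\nabla_XY+\alpha(X)Y+\alpha(Y)X-g(X,Y)\alpha^\sharp .
\]
The two-form $F=d\alpha$ does not depend on the choice of $g$ in $[g]$, and $D$ is called closed if $F=0$. The symmetric Ricci tensor of $D$ is
\begin{equation}\label{ric}
\Ric-(\nabla\alpha)^{\rm sym}+\alpha\otimes\alpha-(\dv\alpha+|\alpha|^2)g .
\end{equation}
With the subscript $0$ denoting the symmetric trace-free part, the Einstein-Weyl equation is $(\Ric-\nabla\alpha+\alpha\otimes\alpha)_0=0$. A closed solution is locally the Levi-Civita connection of a metric of constant curvature. If $D$ is Einstein-Weyl, then $D+\gamma$ is Einstein-Weyl if and only if
\begin{equation}\label{diff}
(D\gamma-\gamma\otimes\gamma)_0=0 .
\end{equation}

Riemannian Einstein-Weyl structures are real analytic: in a local gauge with $\dv\alpha=0$ and in harmonic coordinates, the equation and its Bianchi identities give an elliptic system, cf.\ \cite{CP1,DK}. Equation \eqref{diff} has the injective symbol of the conformal Killing operator, so its solutions are analytic too. In particular, two Einstein-Weyl connections of $[g]$ that agree on an open set agree everywhere.

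\begin{theorem}\label{T1}
Let $D^+\ne D^-$ be Einstein-Weyl connections of $[g]$. Near every point of a dense open subset of $M$ one of the following holds.
\begin{itemize}
\item[(E)] Both connections are closed, and $[g]$ is flat.
\item[(K)] For some $g_0\in[g]$ we have $D^\pm=\nabla^{g_0}\pm\theta$, where $\theta$ is a Killing form of $g_0$ with $d\theta\ne0$ and $(\Ric^{g_0}+\theta\otimes\theta)_0=0$.
\item[(C)] There are coordinates $(\psi,z)\in\mathbb R\times\C$ and a solution $u=\log\mu+4i\rho$ of
\begin{equation}\label{toda}
u_{z\bar z}=e^{\bar u}-2e^u ,
\end{equation}
with $\mu>0$ and $\rho$ real functions of $(z,\bar z)$ and $\sin4\rho\neq0$, such that
\begin{gather*}
g=\theta^2+\mu(\cosh4\psi-\cos4\rho)\,dz\,d\bar z,\qquad
\theta=d\psi+i(\rho_z\,dz-\rho_{\bar z}\,d\bar z),\\
D^\pm=\nabla+\Bigl(\pm1-\frac{\sinh4\psi}{\cosh4\psi-\cos4\rho}\Bigr)\theta .
\end{gather*}
\end{itemize}
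Conversely, the data in {\rm(K)} and {\rm(C)} always define two Einstein-Weyl connections.
\end{theorem}

\begin{theorem}\label{T2}
If $[g]$ is not conformally flat, it has at most two Einstein-Weyl connections.
\end{theorem}

The equations in (K) were integrated by Tod \cite{T}. If $|\theta|$ is constant, $g_0$ is locally a Berger sphere and $\theta^\sharp$ is tangent to the Hopf fibration. Otherwise, near generic points,
\begin{equation}\label{tod}
g_0=\frac{ds^2}{U}+U\,d\varphi^2+\frac{\theta^2}{s^2},\quad
\theta=s^2dt+c\,d\varphi,\quad
U=-\frac{s^4}4+c_2s^2+c_0-\frac{c^2}{s^2},
\end{equation}
with constants $c,c_0,c_2$. We will need this explicit form only in the last corollary.

The following observation holds for holomorphic structures as well.

\begin{lemma}\label{L}
If $D$, $D+\gamma$ and $D+f\gamma$ are distinct Einstein-Weyl connections, where $f$ is a function, then $d\gamma=0$.
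\end{lemma}

\begin{proof}
Equation \eqref{diff} for $\gamma$ and $f\gamma$ gives $\bigl((df-(f^2-f)\gamma)\otimes\gamma\bigr)_0=0$. The null cone is irreducible, so $df=(f^2-f)\gamma$, and $\gamma=df/(f^2-f)$ is closed.
\end{proof}

\subsection{Structure equations}\label{S1.2}

We use the language of shear-free congruences, cf.\ \cite{CP2}. Write $D^\pm=\nabla+\alpha\pm\theta$. On the dense open set where $\theta\ne0$, choose $g$ so that $|\theta|=1$, and put $T=\theta^\sharp$. The difference and the sum of the two Einstein-Weyl equations are
\begin{equation}\label{pair}
(\nabla\theta-2\alpha\otimes\theta)_0=0,\qquad
(\Ric-\nabla\alpha+\alpha\otimes\alpha+\theta\otimes\theta)_0=0 .
\end{equation}
The first equation says that $T$ is shear-free and
\[
\alpha=\tfrac12(a-\tau\theta),\qquad\text{where }\ a=\nabla_T\theta=\iota_Td\theta,\quad \tau=\tfrac12\dv T .
\]
Thus the conformal structure of $T^\perp$ descends to the local space of orbits of $T$. If $z$ is a holomorphic coordinate on this surface, then
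\[
g=\theta^2+2\Omega\,dz\,d\bar z,\qquad T\log\Omega=2\tau .
\]
Let $\p,\pb$ be the lifts of $\p_z,\p_{\bar z}$ to $T^\perp$. Put $p=a(\p)$ and $q=a(\pb)$, and define $k$ by $d\theta(\p,\pb)=2k\Omega$. Then
\begin{equation}\label{comm}
[T,\p]=-pT,\qquad [T,\pb]=-qT,\qquad [\p,\pb]=-2k\Omega T,
\end{equation}
and $d^2\theta=0$ reads
\begin{equation}\label{jac}
\p q-\pb p=2\Omega(Tk+2\tau k).
\end{equation}
Conjugation exchanges $\p\leftrightarrow\pb$ and $p\leftrightarrow q$, and sends $k$ to $-k$. Up to conjugation, the Levi-Civita connection is
\begin{gather*}
\nabla_TT=\Omega^{-1}(q\p+p\pb),\qquad \nabla_\p T=(\tau+k)\p,\qquad \nabla_T\p=(\tau+k)\p-pT,\\
\nabla_\p\p=(\p\log\Omega)\p,\qquad \nabla_\p\pb=-(\tau+k)\Omega T .
\end{gather*}
This gives
\begin{gather*}
\Ric(\p,\p)=\p p-p\,\p\log\Omega-p^2,\qquad \Ric(T,\p)=\p(k-\tau)-2kp,\\
\Ric(T,T)-\Omega^{-1}\Ric(\p,\pb)=\Omega^{-1}(\p\pb\log\Omega+\p q-pq)-T(\tau+k)-4k^2 .
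\end{gather*}
Adding the terms in $\alpha$ and $\theta$ and using \eqref{jac}, we find that the second equation \eqref{pair} is equivalent to
\begin{gather}
\p p=p\,\p\log\Omega+\tfrac32p^2,\label{E1}\\
\p(4k-3\tau)=Tp+(6k-2\tau)p,\label{E2}\\
\Omega^{-1}\bigl(\p\pb\log\Omega+\tfrac32\p q-\tfrac14pq\bigr)=\tfrac12T(\tau+3k)+\tfrac14\tau^2+\tau k+4k^2-1,\label{E3}
\end{gather}
together with the conjugates of \eqref{E1} and \eqref{E2}. We treat the cases $a\equiv0$ and $a\not\equiv0$ separately.

\section{The geodesic case via the Toda system}\label{S2}

\subsection{Integration of the equations}\label{S2.1}

Let $p=q=0$. If $k\equiv0$, then $d\theta=0$, and \eqref{E2} with its conjugate shows that $d\tau$ is a multiple of $\theta$. Both connections are then closed, which is case (E).

Now let $k\ne0$, and put $\eta=\tau-\frac43k$, so that $\bar\eta=\tau+\frac43k$. Equation \eqref{E2} says that $\p\eta=0$, and \eqref{jac} says that
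\[
T\eta+\eta^2=T\bar\eta+\bar\eta^2 .
\]
Call this function $\kappa$. Since $T$ commutes with $\p$ and $\pb$, we have $\p\kappa=\pb\kappa=0$. By \eqref{comm} also $T\kappa=0$, so $\kappa$ is constant. Equation \eqref{E3} becomes
\begin{equation}\label{E3a}
\p\pb\log\Omega=\Omega\bigl(\tfrac12\kappa-1+\tfrac34\eta^2-\eta\bar\eta\bigr).
\end{equation}
Apply $T$ to it. Since $T\log\Omega=\eta+\bar\eta$, the left-hand side gives
\[
\p\pb\eta=[\p,\pb]\eta=-\tfrac34\Omega(\bar\eta-\eta)(\kappa-\eta^2).
\]
The cubic terms on the two sides cancel, and what remains is $(\kappa-4)\tau=0$.

If $\tau\equiv0$, then $\alpha=0$ and $\theta$ is a Killing form of $g$, which is case (K). Otherwise $\kappa=4$. As $\eta$ is not real, we can write $\eta=2\coth2\zeta$ with $T\zeta=1$ and $\p\zeta=0$. Let $\zeta=\psi+i\rho$. Then $T\rho=0$, the functions $(\psi,z)$ are coordinates, and
\[
\theta=d\psi+i(\rho_z\,dz-\rho_{\bar z}\,d\bar z),\qquad
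\Omega=\mu(z,\bar z)\,\sinh2\zeta\,\sinh2\bar\zeta .
\]
The relation $d\theta(\p,\pb)=\frac34(\bar\eta-\eta)\Omega$ and equation \eqref{E3a} turn into
\[
\rho_{z\bar z}=-\tfrac34\mu\sin4\rho,\qquad (\log\mu)_{z\bar z}=-\mu\cos4\rho .
\]
These are the imaginary and real parts of \eqref{toda}, and $k\ne0$ means $\sin4\rho\neq0$. We have arrived at case (C). The steps can be reversed, so every solution of \eqref{toda} gives two Einstein-Weyl connections.

Note that in case (C) neither connection is closed, because $F^\pm(\p,\pb)=(\pm2-\tau)k\Omega$ and $\tau$ is not constant.

\subsection{Conics and projective duality}\label{S2.2}

We recall Hitchin's correspondence \cite{H}. Let $C$ be a smooth rational curve with normal bundle $\Oo(2)$ in a complex surface $\Tt$. Its deformations, the minitwistor lines, form a complex three-manifold with an Einstein-Weyl structure. The null vectors are the sections of the normal bundle with a double zero. The lines through one point of $\Tt$ form a totally geodesic null surface, and the lines through two points form a geodesic. Every holomorphic Einstein-Weyl germ arises from a unique germ $(\Tt,C)$, its minitwistor space. The plane sections of a quadric give a flat conformal class.

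\begin{proposition}\label{P1}
Complexify a pair of type {\rm(C)}. The minitwistor space of each connection $D^\pm$ has a holomorphic map to $\PP^2$ that sends the minitwistor lines isomorphically onto smooth conics. The critical set of this map consists of two curves, which parametrize the null surfaces $z={\rm const}$ and $\bar z={\rm const}$, and which are mapped onto curves. The two families of conics are projectively dual.
\end{proposition}

\begin{proof}
Define $a_0,a_1,a_2$ by $a_0+a_1+a_2=0$, $a_1-a_0=\bar u_z$ and $a_2-a_1=u_z$. Equation \eqref{toda} and its conjugate are the compatibility conditions of the following system for a frame of $\C^3$:
\begin{equation}\label{frame}
\begin{aligned}
\p_zf_0&=a_0f_0+f_1,&\p_zf_1&=a_1f_1+f_2,&\p_zf_2&=a_2f_2,\\
\p_{\bar z}f_0&=0,&\p_{\bar z}f_1&=-e^{\bar u}f_0,&\p_{\bar z}f_2&=-e^uf_1 .
\end{aligned}
\end{equation}
The points $[f_0]$ and $[f_2]$ trace plane curves $\Gamma_0$ and $\Gamma_\infty$ without inflections, parametrized by $z$ and $\bar z$. Put $t=\frac12e^{4\bar\zeta}$. To a point of $M$ we assign the conic
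\[
\lambda\mapsto[f_0+\lambda f_1+t\lambda^2f_2].
\]
Its equation in the frame is $Q=X_0X_2-tX_1^2=0$. It is tangent to $\Gamma_0$ at $\lambda=0$ and to $\Gamma_\infty$ at $\lambda=\infty$. Both tangencies are simple, because
\begin{equation}\label{prod}
(2t-1)(2te^u-e^{\bar u})=8t\Omega\ne0 .
\end{equation}
Using \eqref{frame} and $3a_1=-8i\rho_z$, the variation of $Q$ restricted to the conic is
\begin{equation}\label{dQ}
dQ=\lambda\bigl((2t-1)\,dz-4t\lambda\,\theta-t(2te^u-e^{\bar u})\lambda^2d\bar z\bigr).
\end{equation}
By \eqref{prod}, the quadratic polynomial in parentheses has discriminant $16t^2g$.

We now use branched coverings, as in \cite{H,P}. Take a neighbourhood of one conic. Near each tangency point replace it by the double cover branched along $\Gamma_0$ or $\Gamma_\infty$, and keep a neighbourhood of one of the two lifts of the conic. The nearby conics of the family lift to the resulting surface, with normal bundle of degree $4-2=2$. Their normal variations are $dQ/\lambda$. Hence we obtain an Einstein-Weyl connection $D'$ of $[g]$, whose minitwistor space has the properties stated.

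The dual conics are simply tangent to the dual curves. Their variations are proportional to \eqref{dQ}, since $d(Q^{-1})(QX,QX)=-dQ(X,X)$. They therefore give an Einstein-Weyl connection $D''$ of the same class $[g]$. The conics through a generic point of $\PP^2$ have no common tangent there. So the totally geodesic null surfaces of $D'$ and $D''$ differ, and $D'\ne D''$.

The orbits of $T$ are given by fixing $z$ and $\bar z$, so they are geodesics of $D'$ and $D''$. They are also geodesics of $D^\pm$. Thus all four connections differ by multiples of $\theta$. As $d\theta\ne0$, Lemma \ref{L} gives $\{D',D''\}=\{D^+,D^-\}$.
\end{proof}

The Toda system is explicitly solvable \cite{LS}. Let $f(z)\in\C^3$ be holomorphic with $\det(f,f',f'')=1$ and $\det(f,f',\bar f)\ne0$. Taking $f_0=f$, $f_1\in\langle f,f'\rangle\cap\langle\bar f,\bar f'\rangle$ and $f_2\in\langle\bar f\rangle$ in \eqref{frame}, we get the solution
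\[
e^u=\p_z\p_{\bar z}\log\det(f,f',\bar f).
\]
If $\sin4\rho\equiv0$, then $a_1=0$ and the conic $t=\frac12$ is fixed and contains $\Gamma_0$. Hence every holomorphic plane curve other than a line or a conic gives, near its generic points, a pair of type (C).

\section{The non-geodesic case}\label{S3}

Let $a\not\equiv0$. Since $q=\bar p$, we may assume $pq\ne0$. We complexify, so that $z$ and $\bar z$ are independent and all data are holomorphic. Our aim is to prove that $\tau=0$ and $d\alpha=0$.

\subsection{Adapted coordinates}\label{S3.1}

Put $y=\bar z$, and choose a function $x$ with $\p x=0$ and $Tx\ne0$. Then $\theta=J(dx+n\,dy)$ for some functions $J$ and $n$, and $p=-\p\log J$. By \eqref{E1}, the function $pJ^{3/2}/\Omega$ depends only on $(x,y)$. Replacing $x$ by a function of $(x,y)$, we make it equal to $-2$. Then $s=J^{1/2}$ satisfies $\p s=\Omega/s^2$. So $(x,y,s)$ are coordinates, and
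\[
g=\theta^2+2s^2\,dy\,\nu,\qquad \theta=s^2(dx+n\,dy),\qquad \nu=ds-b\,(dx+n\,dy)-v\,dy
\]
for three functions $b,n,v$, where $s^2\nu=\Omega\,dz$. Put
\[
\delta=\p_x+b\,\p_s,\qquad V=\p_y-n\,\p_x+v\,\p_s,\qquad w=\delta n .
\]
Then $\p=s^{-2}\Omega\,\p_s$, $T=s^{-2}\delta$ and $\pb=V$. From \eqref{comm} we read off
\begin{gather*}
p=-\frac{2\Omega}{s^3},\qquad q=w-\frac{2v}s,\qquad \tau=\frac{b_s}{2s^2}+\frac b{s^3},\qquad k=\frac{n_s}2,\\
\pb\log\Omega=v_s+\frac{2v}s+bn_s .
\end{gather*}
The $\p_s$-component of the relation for $[T,\pb]$, equations \eqref{E2} and \eqref{E3}, and the conjugate of \eqref{E1} become, in this order,
\begin{gather}
b_y-nb_x+vb_s-bv_s=v_x+bw,\label{B1}\\
4(s^3n_s)_s=3s\,b_{ss}-6b/s,\label{B2}\\
v_{ss}-\frac{v_s}s=-(bn_s)_s-\frac32w_s-\frac w{2s}+\frac12\delta(\tau+3k)+s^2\Bigl(\frac{\tau^2}4+\tau k+4k^2-1\Bigr),\label{B3}\\
Vq=q\Bigl(v_s+\frac{2v}s+bn_s+\frac32q\Bigr).\label{B4}
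\end{gather}

\subsection{Algebraicity along null geodesics}\label{S3.2}

Shrink $M$ to a polydisc in the coordinates $(x,y,s)$ on which $sq\neq0$. Let $\F$ be the field of meromorphic functions of $(x,y)$ on it. In this subsection a \emph{differential polynomial} is a polynomial in $s^{\pm1}$, in $b,n,v$ and in their derivatives, with coefficients holomorphic in $(x,y)$.

\begin{proposition}\label{P2}
The functions $b,n,v$ are algebraic over $\F(s)$.
\end{proposition}

\begin{proof}
The two connections define a second-order ODE near the null geodesics $x,y={\rm const}$, and this ODE does not depend on $s$. We show that it admits no infinitesimal deformation of $b,n,v$, and deduce algebraicity from that.

\smallskip
\emph{Step 1: the Lax distributions.} Identify the bundle of null directions with $Z=M\times\PP^1$ by means of the null vector
\[
\xi=\p_s+\lambda T-\tfrac12\lambda^2s^{-2}V,\qquad
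\beta:=g(\xi,\cdot)=s^2dy+\lambda\theta-\tfrac12\lambda^2\nu .
\]
Let $\Cc=\ker\beta\subset TZ$, and let $\Pi^\pm\subset\Cc$ be the horizontal lift of $\xi^\perp$ with respect to $D^\pm$. The distributions $\Pi^\pm$ are integrable, this being Cartan's form of the Einstein-Weyl equation \cite{Ca,H}. The lift of a vector $Y$ is $Y-g(D^\pm_Y\xi,\p_\lambda\xi)\,\p_\lambda$. Hence $\Pi^\pm$ is spanned by the lift $X$ of $\xi$, which is the same for both connections, and by the lift $A^\pm$ of $\p_\lambda\xi$. We have
\begin{gather*}
X=\p_s+O(\lambda),\qquad A^\pm=T-\lambda s^{-2}V+\bigl(-s^{-1}+O(\lambda)\bigr)\p_\lambda,\\
A^+-A^-=-2\lambda\,\p_\lambda .
\end{gather*}
The coefficients of these fields are polynomials in $\lambda$ whose coefficients are differential polynomials. The field $X$ spans the kernel of $d\beta$ on $\Cc$, and $[A^\pm,\p_\lambda]\notin\Cc$. The distributions $\Pi^+$ and $\Pi^-$ coincide exactly along $\lambda=0$ and $\lambda=\infty$.

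The sections of $\Pi^+$ and $\Pi^-$, together with their iterated brackets, span $TZ$ everywhere. This is clear for $\lambda\ne0,\infty$. At $\lambda=0$ we have $A^+\lambda\ne0$, so one and two brackets of $\lambda\p_\lambda$ with $A^+$ give the missing directions $\p_\lambda$ and $[A^+,\p_\lambda]$. At $\lambda=\infty$ the same argument applies with $p$ replaced by $q\neq0$.

\smallskip
\emph{Step 2: the ODE.} Near $\lambda=0$ let $\hat x,\hat y$ be the first integrals of $A^+$ that equal $x,y$ on $\lambda=0$. They are also first integrals of $X$, because $\Pi^+$ is integrable and $X=\p_s$ on $\lambda=0$. Their Taylor coefficients in $\lambda$ are differential polynomials, and
\begin{equation}\label{hat}
\hat x=x+\frac\lambda s+O(\lambda^2),\quad
\hat y=y-\frac{\lambda^2}{2s}+O(\lambda^3),\quad
P:=\frac{\hat y_\lambda}{\hat x_\lambda}=-\lambda+O(\lambda^2).
\end{equation}
We have $\Cc=\ker(d\hat y-P\,d\hat x)$, and $X$ preserves $\Cc$, so $XP=0$. Thus $(\hat x,\hat y,P)$ are coordinates on the space of orbits of $X$. Since $X$ preserves $\Pi^-$ and $A^-P\ne0$, there is a holomorphic function $G$ of three variables such that
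\begin{equation}\label{ode}
\Pi^+=\{d\hat x=d\hat y=0\},\qquad
\Pi^-=\Cc\cap\{d\hat x=G(\hat x,\hat y,P)\,dP\}.
\end{equation}
Expand the identities
\begin{equation}\label{rel}
X\hat x=X\hat y=XP=0,\qquad A^-\hat x=G(\hat x,\hat y,P)\,A^-P
\end{equation}
in powers of $\lambda$. The derivatives of $G$ at $(x,y,0)$ do not depend on $s$. So the result is a list of differential polynomials that vanish on $(b,n,v)$.

\smallskip
\emph{Step 3: a deformation.} Let $K$ be the field generated over $\F(s)$ by $b,n,v$ and their derivatives. Suppose that one of $b,n,v$ is transcendental over $\F(s)$. Then $K$ has a derivation $\mathfrak d$ that vanishes on $\F(s)$ but not on this function. By Baire's theorem there is a point $m_0\in M$ at which all the functions $\mathfrak d\p^\sigma b$, $\mathfrak d\p^\sigma n$, $\mathfrak d\p^\sigma v$ are holomorphic, and at which $(\mathfrak db,\mathfrak dn,\mathfrak dv)\ne0$. Define the formal series
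\[
\dot b=\sum_\sigma(\mathfrak d\p^\sigma b)(m_0)\frac{(m-m_0)^\sigma}{\sigma!},
\]
and define $\dot n$ and $\dot v$ in the same way. They are not all zero.

Let $\Phi$ be a differential polynomial vanishing on $(b,n,v)$. The derivatives at $m_0$ of its linearization along $(\dot b,\dot n,\dot v)$ are the values $(\mathfrak d\p^\sigma\Phi)(m_0)=0$. Therefore $(b,n,v)+\varepsilon(\dot b,\dot n,\dot v)$ satisfies \eqref{rel} modulo $\varepsilon^2$, \emph{with the same function} $G$.

From now on a dot denotes the $\varepsilon$-derivative of any quantity built from $b,n,v$. Define a formal vector field $W$ at $(m_0,0)\in Z$, modulo $X$, by
\[
W\hat x=\dot{\hat x},\qquad W\hat y=\dot{\hat y},\qquad WP=\dot P .
\]
By \eqref{ode}, the deformed distributions are the pull-backs of the original ones by ${\rm id}+\varepsilon W$. That is,
\begin{equation}\label{lie}
L_W\Cc=\dot\Cc,\qquad L_W\Pi^+=\dot\Pi^+,\qquad L_W\Pi^-=\dot\Pi^- .
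\end{equation}
This is a linear system for a section $W$ of $TZ/\langle X\rangle$. Its right-hand sides describe a deformation of $[g]$ and $D^\pm$. They are thus formal series in $m-m_0$ whose coefficients are holomorphic on the whole fibre $\PP^1$.

\smallskip
\emph{Step 4: continuation.} Put $h=\beta(W)$. For either sign, and in a chart of $\PP^1$, write $W=hN+e_1A^\pm+e_2\p_\lambda$ modulo $X$, with $\beta(N)=1$. Consider the first equation \eqref{lie}. Evaluated on $\p_\lambda$ and on $A^\pm$, it expresses $e_1$ and $e_2$ through $h$, and $e_2$ is a nonzero multiple of $A^\pm h$ up to terms of order zero. Evaluated on $X$, it gives an equation for $h$ with principal part $Xh$. The equation for $\Pi^\pm$, evaluated on $A^\pm$, has principal part $A^\pm e_2$. It therefore gives an equation for $h$ with principal part $(A^\pm)^2h$.

By Step 1, Theorem \ref{TA} of the appendix applies. Hence $W$ extends to a formal series in $m-m_0$ with coefficients holomorphic on $\PP^1$. The form $\beta$ takes values in $\Oo(2)$, so $h$ is a polynomial of degree at most two in $\lambda$.

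On the other hand, $h$ is a multiple of $\dot{\hat y}-P\dot{\hat x}$ by a function regular at $\lambda=0$. The terms displayed in \eqref{hat} do not involve $b,n,v$, so $h=O(\lambda^3)$. Thus $h=0$.

\smallskip
\emph{Step 5: the deformation vanishes.} The first equation \eqref{lie} now reads $\iota_Wd\beta\equiv\dot\beta$ modulo $\beta$, with $W\in\Cc$. Evaluating it on $X$ gives
\[
0=\dot\beta(\xi)=\tfrac12\lambda^3(s^{-2}\dot b-\dot n)-\tfrac14\lambda^4s^{-2}(b\dot n+\dot v).
\]
So $\dot b=s^2\dot n$ and $\dot v=-b\dot n$. Then $\dot\beta=\dot n(\lambda\beta-\frac12\lambda^2\p_\lambda\beta)$, whence
\[
W\equiv-\tfrac12\dot n\lambda^2\p_\lambda\pmod X .
\]
The divisor $\{\lambda=0,\infty\}$ on which $\Pi^+=\Pi^-$ does not depend on $\varepsilon$. Hence $W$ is tangent to $\lambda=\infty$, as is $X$. But $\lambda^2\p_\lambda$ is transversal to $\lambda=\infty$. So $\dot n=0$, and then $\dot b=\dot v=0$. This contradicts Step 3.
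\end{proof}

\subsection{Absence of poles}\label{S3.3}

\begin{proposition}\label{P3}
We have $b=0$.
\end{proposition}

\begin{proof}
Let $\bar\F$ be the algebraic closure of $\F$. By Proposition \ref{P2}, the triple $(b,n,v)$ has Puiseux expansions over $\bar\F$ in powers of $1/s$, and in powers of $r=s-s_0$ for every $s_0\in\bar\F$. Derivations extend uniquely to algebraic extensions, so each expansion satisfies \eqref{B1}--\eqref{B4}. At $s=0$ and $s=\infty$ the derivations $\p_x,\p_y$ act on the coefficients. At other points they may also lower the order in $r$ by one.

We show that every expansion of $b$ vanishes at $s=\infty$ and has no pole at a finite point. The lower coefficients of the monic minimal polynomial of $b$ over $\F(s)$ then have no poles and vanish at infinity, so $b=0$.

The argument is a comparison of leading terms, as in the Painlev\'e test. The leading term of $b$ is $b_0s^j$ or $b_0r^j$, with $b_0\ne0$ and $j\in\mathbb Q$. Dots denote terms that are negligible compared with the displayed power. The operators on the left of \eqref{B2} and \eqref{B3} have kernels $\langle1,s^{-2}\rangle$ and $\langle1,s^2\rangle$.

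\smallskip
\emph{Case 1: $s=\infty$ and $0\le j<3$.} By \eqref{B2}, $k$ has degree at most $j-3$, as does $\tau$. Also $\deg n\le\max(0,j-2)$ and $\deg w\le\max(0,2j-3)$. Apart from the term $-s^2$, the right-hand side of \eqref{B3} has degree at most $\max(-1,2j-4)$. Hence
\[
v=-\tfrac18s^4+v_1,\qquad \deg v_1\le\max(2,2j-2).
\]
In \eqref{B1} we get $vb_s-bv_s=\frac18(4-j)b_0s^{j+3}+\dots$, and all other terms have smaller degree. This is a contradiction.

\smallskip
\emph{Case 2: $s=\infty$ and $j\ge3$, or $s=0$ and $j<0$.} Equations \eqref{B2} and \eqref{B3} give
\[
n=n_0s^{j-2}+\dots,\qquad n_0=\frac{3(j+1)}{4j}\,b_0,\qquad v=v_0s^{2j-2}+\dots,
\]
where $n_0$ and $v_0$ may vanish. Derivatives in $x$ and $y$ do not contribute to the orders considered below. The coefficient of $s^{3j-3}$ in \eqref{B1} gives $(2-j)b_0v_0=(j-2)b_0^2n_0$. So $v_0=-b_0n_0$, and $q=jb_0n_0s^{2j-3}+\dots$. The coefficient of $s^{4j-6}$ in \eqref{B4} then gives
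\[
\tfrac52\,j(2-j)\,b_0^2n_0^2=0 .
\]
Hence $j=-1$ and $n_0=v_0=0$. Now $\tau=\frac12b_0s^{-4}+\dots$, and the coefficient of $s^{-6}$ in \eqref{B3} gives $0=-b_0^2+\frac1{16}b_0^2$. This is a contradiction.

\smallskip
\emph{Case 3: $s_0\ne0,\infty$ and $j<0$.} Put $e=b_0/s_0^2$. By \eqref{B2}, $n=\frac34e\,r^j+\dots$. Hence
\[
k=\tfrac38je\,r^{j-1}+\dots,\quad \tau=\tfrac12je\,r^{j-1}+\dots,\quad w=\tfrac34jb_0e\,r^{2j-1}+\dots
\]
The coefficient of $r^{2j-2}$ on the right of \eqref{B3} is
\[
jb_0e\Bigl(-\tfrac{15}8(2j-1)+\tfrac{13}{16}(j-1)+\tfrac{13}{16}j\Bigr)=-\tfrac{17}{16}\,j(2j-1)\,b_0e .
\]
So $v=v_0r^{2j}+\dots$ with $v_0=-\frac{17}{32}b_0e$. But the coefficient of $r^{3j-1}$ in \eqref{B1} gives $-jb_0v_0=\frac34jb_0^2e$, that is, $v_0=-\frac34b_0e$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The geodesic case and the converse for (C) were treated in Section \ref{S2.1}. The converse for (K) is immediate from \eqref{ric}.

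In the non-geodesic case $b=0$, so $\tau=0$. By \eqref{B2}, $n=n_1-n_2s^{-2}$ with $n_1,n_2$ functions of $(x,y)$. Equations \eqref{B1} and \eqref{B3} become
\[
v_x=0,\qquad v_{ss}-\frac{v_s}s=-\frac{\p_xn_1}{2s}-\frac{\p_xn_2}{s^3}+\frac{4n_2^2}{s^4}-s^2 .
\]
It follows that $\p_x^2n_1=0$ and $\p_xn_2=0$, so $w=\p_xn_1$ depends only on $y$. Therefore
\[
\alpha=\tfrac12a=-d\log s+\tfrac12w\,dy
\]
is closed. Back on the real manifold, $\nabla+\alpha$ is locally the Levi-Civita connection of a metric $g_0\in[g]$. By \eqref{pair}, $\theta$ is a conformal Killing form of $g_0$. Its divergence is a multiple of $\dv T+\alpha(T)=\frac32\tau=0$, so it is a Killing form. This is case (K), or case (E) if $d\theta\equiv0$.
\end{proof}

\section{The number of connections and the equivalence problem}\label{S4}

\subsection{There is no third connection}\label{S4.1}

\begin{proof}[Proof of Theorem \ref{T2}]
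Suppose that there are three connections, and restrict to an open set on which Theorem \ref{T1} applies to all three pairs. By analyticity $[g]$ is not flat on any open set, so each pair has type (K) or (C). Two of the pairs have the same type, and they share a connection $D$.

\smallskip
\emph{Two pairs of type} (K). Consider first one such pair. We have $D=\nabla^{g_0}+\theta$, the partner is $D-2\theta$, and $\Ric^{g_0}=\Lambda g_0-\theta\otimes\theta$ for a function $\Lambda$. The contracted Bianchi identity gives $d\Lambda=2\,d|\theta|^2$. By \eqref{ric}, the symmetric Ricci tensor of $D$ is $S=\sigma g_0$ with
\[
\sigma=\Lambda-|\theta|^2=|\theta|^2+{\rm const}.
\]
Since $\theta$ is a Killing form, $d|\theta|^2=-\iota_{\theta^\sharp}F$. Hence
\begin{equation}\label{DS}
DS=-(\iota_{\theta^\sharp}F+2\sigma\theta)\otimes g_0 .
\end{equation}
The right-hand side keeps its form when $g_0$ is replaced by any metric of $[g]$, with $\sigma$ and $\sharp$ referred to that metric.

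Now let $D-2\theta_1$ and $D-2\theta_2$ be the two partners, and put $\gamma=\theta_1-\theta_2\not\equiv0$. By \eqref{DS}, $\iota_{\gamma^\sharp}F+2\sigma\gamma=0$. Evaluating this on $\gamma^\sharp$ gives $\sigma|\gamma|^2=0$, so $\sigma\equiv0$. In the metric $g_0$ of the first pair, $|\theta_1|$ is then constant and $\Ric^{g_0}(\theta_1^\sharp,\theta_1^\sharp)=\sigma|\theta_1|^2=0$. By Bochner's formula $\theta_1$ is parallel, which contradicts $d\theta_1\ne0$.

\smallskip
\emph{Two pairs of type} (C). Let $D+\gamma_1$ and $D+\gamma_2$ be the partners, and let $(\Tt,C)$ be the minitwistor space of $D$. Proposition \ref{P1} gives two maps $\phi_1,\phi_2\colon\Tt\to\PP^2$.

The bundle $\phi_1^*\Oo(l)\otimes\phi_2^*\Oo(l)$ has degree $4l$ on $C$. Filtering its sections by the order of vanishing along $C$, we see that they form a space of dimension at most
\[
(4l+1)+(4l-1)+\dots+1=(2l+1)^2 .
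\]
So the Zariski closure of the image of $(\phi_1,\phi_2)$ in $\PP^2\times\PP^2$ is an irreducible surface. Let $\Sigma$ be a resolution of it. Let $d$ be the degree of the first projection $\Sigma\to\PP^2$, and let $H$ be the pull-back of a line under this projection.

A generic minitwistor line gives a curve $C'\subset\Sigma$ that projects birationally, and hence isomorphically, onto a conic. It moves in a three-dimensional family, so $C'\cdot C'\ge2$. The Hodge index theorem gives
\[
d\,(C'\cdot C')\le(H\cdot C')^2=4 .
\]

If $d>1$, then $C'\cdot C'=2$. The system $|C'|$ then maps a neighbourhood of $C'$ isomorphically onto a neighbourhood of a plane section of a quadric. The map from $\Tt$ to $\Sigma$ is a local isomorphism at generic points, so it preserves the condition that a normal variation has a double zero. Thus $[g]$ is flat, contrary to the hypothesis.

If $d=1$, then $\phi_2=R\circ\phi_1$ for a rational map $R$ of $\PP^2$. The map $R$ is regular at generic points of the images of the critical curves of $\phi_1$. So these curves are critical for $\phi_2$ as well. By Proposition \ref{P1}, the two pairs have a common family of null surfaces $z={\rm const}$. The real forms $\gamma_1$ and $\gamma_2$ are both orthogonal to $dz$ and $d\bar z$, so they are proportional. Lemma \ref{L} gives $d\gamma_1=0$, which is false in case (C).
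\end{proof}

\subsection{The equivalence problem}\label{S4.2}

In cases (K) and (C) neither connection is closed. On a flat conformal manifold, any Einstein-Weyl connection can be paired locally with a flat connection, and by Theorem \ref{T1} this pair has type (E). So all Einstein-Weyl connections of a flat class are closed, which recovers the case treated in \cite{ET2}. It follows that the classes in (K) and (C) are not flat. By Theorem \ref{T2} they have exactly two Einstein-Weyl connections.

Call two structures locally equivalent if they have isomorphic nonempty open subsets.

\begin{corollary}
Let $([g],D)$ be a three-dimensional Riemannian Einstein-Weyl structure that is not closed.
\begin{enumerate}
\item Every local conformal vector field of $[g]$ preserves $D$.
\item Let $([g'],D')$ be another such structure, with $[g']$ locally equivalent to $[g]$. Then $([g'],D')$ is locally equivalent to $([g],D)$, except possibly when $D$ belongs to a pair of type {\rm(C)}. In that case it is locally equivalent to $([g],D)$ or to its projective dual.
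\end{enumerate}
\end{corollary}

\begin{proof}
The class $[g]$ is not flat. The flow of a conformal field moves $D$ continuously within a set of at most two connections, which proves (1).

For (2), a conformal equivalence takes $D'$ either to $D$ or to the second connection of a pair. In case (C) the latter is the dual connection, by Proposition \ref{P1}. In case (K) the two connections are exchanged by a local isometry of $g_0$. For \eqref{tod} it is the reflection of $(t,\varphi)$ in a point, and for a Berger sphere it is an isometry reversing the Hopf fibres.
\end{proof}

A conformal vector field of a class of type (C) thus preserves $\theta$, $g$ and $\eta$. Since $T\eta\neq0$, it descends to a nonzero symmetry of $u$, and hence to a projective symmetry of the curve $\Gamma_0$. A generic plane curve therefore gives a conformal class with two Einstein-Weyl connections and no conformal vector fields.

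\appendix
\section{Continuation of formal solutions}\label{App}

Let $M$ be a complex manifold, $m_0\in M$, $Z=M\times\PP^1$ and $C=\{m_0\}\times\PP^1$. Let $\hat\Oo$ be the sheaf on $C$ of formal power series in $m-m_0$ whose coefficients are holomorphic functions of $\lambda$. Let $\mathcal P$ be a holomorphic linear differential operator between vector bundles on $Z$.

Assume that near each point of $C$ there is a scalar linear differential expression $h$ in the unknown section $W$ such that, modulo linear differential expressions in $\mathcal PW$:
\begin{itemize}
\item[(a)] $W$ is a linear differential expression in $h$;
\item[(b)] $h$ is annihilated by operators whose principal symbols are powers of the symbols of vector fields $Y_1,\dots,Y_l$, and these fields span $TZ$ together with their iterated brackets.
\end{itemize}

\begin{theorem}\label{TA}
Let $f$ be a global section over $C$ with coefficients in $\hat\Oo$. Then every formal solution of $\mathcal PW=f$ at one point of $C$ is the Taylor series of a global solution over $C$ with coefficients in $\hat\Oo$.
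\end{theorem}

\begin{proof}
Work near a point of $C$, and let $I$ be the left ideal of differential operators generated by the operators in (b). We use the theorem on involutivity of characteristics \cite{SKK,Ga}: the radical of the ideal of principal symbols of $I$ is closed under the Poisson bracket. This radical contains the symbols of the fields $Y_i$. Hence it contains the symbols of their iterated brackets, and so of all vector fields.

It follows that, for some $N$, every derivative of order $N$ is congruent modulo $I$ to an operator of lower order. Let $\mathbf h$ be the vector of derivatives of $h$ of order less than $N$. For any formal solution $W$ at a point of a sufficiently small disc $\Delta\subset C$, this vector satisfies a system
\[
\p_i\mathbf h=B_i\mathbf h+\varphi_i ,
\]
with one equation for each coordinate of $Z$. Here the $B_i$ are holomorphic near $\Delta$, and the $\varphi_i$ are differential expressions in $f$, so their entries lie in $\hat\Oo(\Delta)$.

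The equation for $\p_\lambda$, restricted to $m=m_0$, is a linear ODE with holomorphic coefficients on $\Delta$. Thus $\mathbf h|_{m=m_0}$ converges and extends to $\Delta$. The other equations determine the higher Taylor coefficients in $m-m_0$ recursively, and these are holomorphic on $\Delta$ too. By (a), $W$ has coefficients in $\hat\Oo(\Delta)$, and by the identity theorem it solves $\mathcal PW=f$ on $\Delta$.

Hence $W$ continues along every path in $C$. As $C$ is simply connected, the continuation is single-valued.
\end{proof}

\end{document}
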